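# Maximum-period shift registers with logarithmically many taps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every sufficiently large $n$ we construct an $n$-stage binary feedback shift register of period $2^n-1$ whose feedback reads only $O(\log n)$ stages and is computed by $(\log n)^{O(1)}$ gates. The construction is deterministic and unconditional, and uses no primitive polynomial. Its output has linear complexity at least $2^n/n^{O(1)}$. The same method shows that recognising maximum period is PSPACE-complete. A second construction gives nonlinear maximum-period registers of algebraic degree at most 16 for every $n\ge 50$.

## 1. Introduction

The $n$-stage shift register with feedback $f:\mathbb F_2^n\to\mathbb F_2$ is the map
$$(x_0,\dots,x_{n-1})\mapsto(x_1,\dots,x_{n-1},f(x)).$$
It is a permutation exactly when $f=x_0+g(x_1,\dots,x_{n-1})$. Call the register, or $f$, **maximal** if it fixes $0$ and permutes the other $2^n-1$ states in one cycle. The outputs of maximal registers are the de Bruijn sequences with one zero deleted from the longest run of zeros. The *linear complexity* of a sequence is the least order of a linear recurrence that it satisfies.

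Chang, Ezerman, Ling and Wang [7] construct de Bruijn sequences by joining the cycles of linear registers, with a method practical up to $n\approx20$. They ask for constructions for larger $n$, for simple generating rules, and for bounds on linear complexity. Two basic questions lie behind these. How simple can a maximal feedback be? Can maximality be recognised efficiently?

### Previous results

* **Cycle joining** gives explicit de Bruijn sequences of every order [7, 11, 19], by rules that inspect the whole state. For period $2^n$ this is unavoidable, since the feedback must have degree $n-1$ when $n\ge3$ [12]. That obstruction does not apply to period $2^n-1$.
* **Linear feedback** is maximal exactly when its characteristic polynomial is primitive. Five terms are conjectured to suffice in every degree, but the best proved bound I know is Shparlinski's $n/4+o(n)$ terms [21]. The known deterministic polynomial-time construction of a primitive polynomial needs the factorisation of $2^n-1$ [20].
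* **Simple nonlinear feedbacks**, in particular quadratic ones, have been found by computer search for small $n$ [6, 8, 9]. Dubrova [9] describes the systematic construction of nonlinear registers with guaranteed long period as probably the most important open problem about them. Her scalable construction [10] starts from a primitive polynomial and produces Galois registers, which have feedback into several stages. Rozhkov [16, 17] and Sarantsev [18] studied nonlinear registers with a given cycle structure, and the bijections obtained by filtering a given register.

To my knowledge, no infinite family of maximal registers, linear or nonlinear, was known whose feedback has $o(n)$ variables or $o(n)$ gates.

### New results

Call $f$ **$r$-local** if
$$f=x_0+G(x_1,\dots,x_r;\ x_{n-r},\dots,x_{n-1}).$$

**Theorem 1.** For every sufficiently large $n$ there is a maximal $n$-stage feedback $f$ such that:

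1. $f$ is $r$-local with $r=O(\log n)$;
2. $f$ has a Boolean circuit with $(\log n)^{O(1)}$ gates;
3. the output has linear complexity greater than $2^{n-r-2}$.

The circuit and the truth table of $G$ can be computed from $n$ deterministically in time $n^{O(1)}$.

For a linear register, the factorisation of $2^n-1$ allows maximality to be checked in polynomial time. Unless NP = PSPACE, nonlinear registers have no such certificates.

**Theorem 2.** Given $n$ in unary and the truth table of $G$, deciding whether an $r$-local feedback is maximal is PSPACE-complete, even with $r=O(\log n)$. Deciding whether a feedback given by a circuit generates a de Bruijn sequence is also PSPACE-complete.

Some growth of $r$ in Theorem 1 is necessary.

**Proposition 3.** For each fixed $r$, there are infinitely many $n$ for which no $r$-local $n$-stage feedback is maximal.

The algebraic degree, however, can be bounded if more variables are allowed.

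**Theorem 4.** For every $n\ge50$ there is a maximal $n$-stage feedback of algebraic degree between 3 and 16.

Theorem 4 uses the filtering approach of [17, 18]. What I claim there is the degree bound for all large $n$. Whether quadratic maximal feedbacks exist for infinitely many $n$ is not settled here. Theorem 1 is asymptotic, and makes no claim of cryptographic security.

### The idea of Theorem 1

A linear change of coordinates splits the register into a short *control register* and a long rotating *data ring*. The control register acts as an instruction pointer for a reversible circuit on the data. Instruction pointers and reversible circuits are used in a similar way for quasi-Gray codes by Chakraborty, Das, Koucký and Saurabh [5].

Two difficulties are specific to our setting. First, one feedback bit must update both the pointer and the data. We handle this with two parallel paths in the de Bruijn graph, so that the choice of path carries one data bit. Second, every nonzero state must lie on the cycle, including those with zero pointer. These states are absorbed by a waiting loop. The circuit undoes the effect of that loop except for one transposition, which supplies the top carry of a binary counter.

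Maps are composed from right to left unless stated otherwise.

## 2. The control register

Fix integers $M,\ell$ with $1\le M<2^\ell$, and a prime $r>2\ell+10$. Put $h=r-\ell-5$, so that $h>r/2$.

Let $\Gamma(i)\in\mathbb F_2^\ell$ be the reflected Gray code of $i$. Thus $\Gamma$ is injective, $\Gamma(0)=0$, and consecutive values differ in one bit. Put $\varepsilon_i=i\bmod2$ and define the words
$$v_i=0^h\,\varepsilon_i\,\Gamma(i)\,\varepsilon_i\,0\,1\ \in\mathbb F_2^{r-1}\qquad(0\le i\le M).$$
In particular $v_0=0^{r-2}1$.

**Lemma 5.** There is a set $J\subseteq\mathbb F_2^{r-1}$ with the following properties, where $\sigma$ is the $r$-stage register with feedback $c_0+1_J(c_1,\dots,c_{r-1})$.

(a) $\sigma$ is maximal.

(b) $J$ contains neither $0^{r-1}$ nor any $v_i$ with $i<M$.

(c) For $b\in\mathbb F_2$ and $i<M$, we have $\sigma^r(bv_i)=bv_{i+1}$, and none of the $r-1$ intermediate states has the form $b'v_j$. The two resulting arcs, from $0v_0$ to $0v_M$ and from $1v_0$ to $1v_M$, are disjoint.

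(d) Membership in $J$ is decidable in time $r^{O(1)}$, given $r,\ell,M$.

*Proof.* A *necklace* $[w]$ is the set of rotations of a word $w$ of length $r$. Call a word *marked* if it has the form $b\,0^h\,p\,\gamma\,q\,0\,1$ with bits $b,p,q$ and $\gamma\in\mathbb F_2^\ell$.

Read cyclically, a marked word has a unique run of zeros longer than $r/2$. The two symbols before this run are $01$ if $b=0$ and $11$ if $b=1$. This locates the beginning of the word. Hence distinct marked words lie in distinct necklaces, and no nontrivial rotation of a marked word is marked.

Pass from $bv_i$ to $bv_{i+1}$ by flipping $p$, then one bit of $\gamma$, then $q$. For each $b$ this gives a sequence of $3M+1$ marked words, called *rail $b$*. The words on it with $\gamma=\Gamma(i)$ have $(p,q)$ among the three different pairs
$$(\varepsilon_i,\varepsilon_{i-1}),\qquad(\varepsilon_i,\varepsilon_i),\qquad(\varepsilon_{i+1},\varepsilon_i).$$
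So all words on the two rails are distinct.

For each necklace other than $[0^r]$ and $[1^r]$, choose a representative $w$ and a position $j$ as follows.

* If the necklace contains a rail word that is not last on its rail, take that word and the position flipped to obtain the next rail word.
* Otherwise take the lexicographically least rotation. It begins with a longest run of zeros, say of length $a$. Take the position of the $\lceil a/2\rceil$-th zero.

The *parent* of $[w]$ is the necklace obtained by flipping $w_j$. The *link* of $[w]$ is the word $w_{j+1}\cdots w_{j-1}$ of length $r-1$, with indices modulo $r$. Let $J$ be the set of links. To test whether $\lambda\in J$, compute the links of $[0\lambda]$ and $[1\lambda]$, where defined. This proves (d).

Under the second rule the parent has greater weight. Each of its zero runs has length at most $a/2$ or at most $\min(a,r-a)$, so it contains no marked word. Following parents therefore always leads to $[1^r]$, and we have a tree on the nonzero necklaces. Moreover, the only possible child of a rail necklace is its predecessor on the rail.

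A link $\lambda$ determines its edge $\{[0\lambda],[1\lambda]\}$. So different edges have different links, and $0^{r-1}\notin J$. The cycles of the register with feedback $c_0$ are the necklaces. Adding a link exchanges the successors of $0\lambda$ and $1\lambda$, and so joins their cycles if these are different. Since the edges form a tree, (a) follows. This is the usual cycle joining argument.

Write $(w;j)$ for the state $w_jw_{j+1}\cdots w_{j-1}$. Call $j$ *active* for $w$ if $w_{j+1}\cdots w_{j-1}\in J$. Then $\sigma$ flips $w_j$ if $j$ is active, and in either case advances $j$ by one.

A rail word has $r$ distinct rotations, so each tree edge at its necklace accounts for exactly one active position. Its active positions are thus the one leading to its parent and, unless it is first on its rail, the one by which it differs from its predecessor.

The positions flipped between $bv_i$ and $bv_{i+1}$ are $j_1=h+1<j_2<j_3=r-3$. Starting at $(bv_i;0)$, the register therefore flips $j_1$, then $j_2$, then $j_3$, and nothing in between. The remaining positions $r-2$ and $r-1$ are not active for $bv_{i+1}$. This is immediate if $i+1<M$. If $i+1=M$, the position leading to the parent lies in the long zero run, which avoids both positions because $\Gamma(M)\ne0$.

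Thus $\sigma^r(bv_i)=bv_{i+1}$, and the intermediate states are nontrivial rotations of words on rail $b$. This proves (c). Position $0$ is not active for $bv_i$ when $i<M$, which completes (b). ∎

Since $\sigma$ is a single cycle on the nonzero words, after leaving one arc it next enters the other, at its first state. Let $d_b$ be the number of steps from $bv_M$ to $(b+1)v_0$. Then
$$2Mr+d_0+d_1=2^r-1.\tag{1}$$
The predecessor of $0v_0$ under $\sigma$ is $10^{r-1}$.

## 3. Running a program inside a shift register

Let $m>r$ with $r\nmid m$. Put $n=m+r$ and $N=m+1$, and suppose $M=NS$ for an integer $S$. Use the linear coordinates
$$y=(x_0,\dots,x_{m-1}),\qquad c_j=x_j+x_{j+m}\quad(0\le j<r),$$
and write $\lambda=(c_1,\dots,c_{r-1})$. Given two-variable Boolean functions $\gamma_0,\dots,\gamma_{M-1}$, define
$$f=x_0+x_r+x_m+g,\qquad
g=\begin{cases}x_1&\text{if }\lambda=0,\\ \gamma_i(x_r,x_m)&\text{if }\lambda=v_i,\ i<M,\\ 1_J(\lambda)&\text{otherwise.}\end{cases}\tag{2}$$
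This feedback is $r$-local, and $f(0)=0$. One step of the register is
$$y\mapsto(y_1,\dots,y_{m-1},y_0+c_0),\qquad c\mapsto(\lambda,c_0+g).\tag{3}$$

Thus $c$ follows $\sigma$ except in the first two cases of (2). From $c=bv_i$ with $i<M$, one step gives $v_ib'=\sigma(b'v_i)$ for some bit $b'$. By Lemma 5, the next $r-1$ steps follow $\sigma$ and reach $b'v_{i+1}$. The case $\lambda=0$ does not arise in these steps, because $\sigma(10^{r-1})=0v_0$.

Consequently, $Mr$ steps take a state $(y,bv_0)$ to some state $(y^*,b^*v_M)$.

Arrange $N$ one-bit wires $w_0,\dots,w_m$ in a circle. A **local gate** is an operation
$$w_p\leftarrow w_p+\varphi(w_{p+1},w_{p-1}),$$
where $\varphi$ is any Boolean function, possibly zero. Define the linear bijection
$$E(y,b)=(y_0,y_r,y_{2r},\dots,y_{(m-1)r},\ y_0+b),$$
with the indices of $y$ taken modulo $m$.

**Lemma 6.** Let $\Pi$ be a product of $S$ local gates. The $\gamma_i$ can be chosen so that
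$$E(y^*,b^*)=\Pi(E(y,b))+\theta,$$
where $\theta$ is independent of $y$, $b$ and $\Pi$.

*Proof.* Let $s_0,s_1,\dots$ be the output from the state $(y,bv_0)$, and put $k_t=s_t+s_{t+m}$. The control state at time $t$ is $(k_t,\dots,k_{t+r-1})$. So if $0\le t<Mr$ and $r\nmid t$, then $k_t$ is a specified bit of $v_{\lfloor t/r\rfloor}$. Call these bits *known*. They depend on neither $y$, $b$ nor the $\gamma_i$.

Put $z_j=s_{t(j)}$, where
$$t(j)=\begin{cases}jr\bmod m&\text{if }0\le j<m,\\ (j-m)r+m&\text{if }j\ge m.\end{cases}$$
Then $(z_0,\dots,z_m)=E(y,b)$. Also $t(j)\equiv jr\pmod m$ and $jr-mr<t(j)\le jr$.

Suppose that $t\equiv jr\pmod m$, that $t(j)\le t\le jr$, and that $t<Mr+m$. Then
$$s_t=z_j+k_{t(j)}+k_{t(j)+m}+\dots+k_{t-m},\tag{4}$$
where the sum of the $k$'s is empty if $t=t(j)$. The indices of these $k$'s are congruent to $jr$ modulo $m$ and lie strictly between $jr-mr$ and $jr$. Since $\gcd(m,r)=1$, none is divisible by $r$. Hence $s_t+z_j$ is a sum of at most $r-1$ known bits.

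In particular, $s_{ir}=z_i+\kappa_i$ for $0\le i\le M$, where $\kappa_i$ is such a sum. At time $ir$ we therefore have
$$x_0=z_i+\kappa_i,\qquad x_r=z_{i+1}+\kappa_{i+1},\qquad x_m=z_{i+m},$$
and the feedback value is $s_{ir+n}=z_{i+N}$. Given functions $\varphi_i$, set
$$\gamma_i(p,q)=p+q+\kappa_i+\varphi_i(p+\kappa_{i+1},q).\tag{5}$$
Then (2) becomes
$$z_{i+N}=z_i+\varphi_i(z_{i+1},z_{i+N-1})\qquad(0\le i<M).$$

Store $z_j$ on wire $j\bmod N$. Instruction $i$ is then an arbitrary local gate with target $i\bmod N$. Use one block of $N$ instructions for each gate of $\Pi$, and put $\varphi_i=0$ for the other instructions in the block. As $M=NS$, we obtain
$$(z_M,\dots,z_{M+m})=\Pi(z_0,\dots,z_m).$$

It remains to read off the final state. For $0\le a<m$, apply (4) with $j=M+a$ and $t=Mr+(ar\bmod m)$. The hypothesis $t(j)\le t$ holds because $t(j)<Mr+m\le t+m$ and $t(j)\equiv t\pmod m$. Hence $y^*_{ar}=s_t$ differs from $z_{M+a}$ by a sum of known bits. Finally, $y_0^*+b^*=s_{Mr+m}=z_{M+m}$. ∎

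Let $\Sigma$ be the set of states $(y,bv_0)$, identified with the pairs $(y,b)$. Write $\rho y=(y_1,\dots,y_{m-1},y_0)$. Define a permutation $R$ of the pairs as follows. If $b=0$ and $y_0=1$, then $R(y,b)=(\rho^ay,0)$, where $a\ge1$ is least with $(\rho^ay)_0=1$. All other pairs are fixed.

**Lemma 7.** Every nonzero cycle of the register meets $\Sigma$. With the choice (5), the first-return map to $\Sigma$ is
$$R\,X\,B\,E^{-1}\Pi E,$$
where
$$B(y,b)=(\rho^{a_b}y,b),\qquad X(y,b)=(y+\mu_b,\ b+\beta).$$
The integers $a_b$, the vectors $\mu_b$ and the bit $\beta$ are independent of $\Pi$, and are computable in time polynomial in $m$ and $2^r$.

If the pair $(y',b')$ to which $R$ is applied has $y'_0=0$, the return takes exactly $Mr+d_{b'+1}$ steps.

*Proof.* From $b^*v_M$ the control state follows $\sigma$ towards $(b^*+1)v_0$. By (3), the next $d_{b^*}$ steps replace $y^*$ by
$$y'=\rho^{d_{b^*}}y^*+\nu_{b^*}$$
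for fixed vectors $\nu_0,\nu_1$. Together with the translation in Lemma 6, this gives a map of the form $XB$. Its constants are found from (4) and by iterating $\sigma$.

The control state can depart from $\sigma$ here only in the step from $10^{r-1}$, which is the last step before $0v_0$. In that step $g=x_1=y'_0$. If $y'_0=0$, the register arrives at $(y',0v_0)$.

If $y'_0=1$, it arrives at $(y',0^r)$ instead. While $c=0^r$, each step rotates $y$ and appends the new $y_0$ to $c$. So the register waits until the next $1$ of $y$ reaches position $0$, and at that moment $c=0v_0$. This is the map $R$. The formula and the return time follow.

The same description shows that every state with $c\ne0$ leads to $\Sigma$, and so does every state with $c=0$ and $y\ne0$. ∎

## 4. Prescribing the return map

A **flip** changes one wire, its target, when a specified set of other wires, its controls, have specified values. It is **admissible** if at least one wire is neither its target nor a control. The decomposition in the next proof is due to Barenco et al. [1, §7].

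**Lemma 8.** However the $N$ wires are placed on the circle, an admissible flip is a product of $O(N^2)$ local gates.

*Proof.* By negating some controls before and after, we may assume that all required values are $1$. Write $\Lambda(A;t)$ for the flip with control set $A$ and target $t$.

If $|A|\ge3$, split $A$ into $A_1,A_2$ with sizes differing by at most one, and take an unused wire $q$. Then
$$\Lambda(A;t)=\bigl(\Lambda(A_1;q)\,\Lambda(A_2\cup\{q\};t)\bigr)^2.$$

Consider a factor with $k\ge3$ controls $p_1,\dots,p_k$. The other half of $A$ supplies $k-2$ wires $e_2,\dots,e_{k-1}$ that this factor does not use. Put $e_1=p_1$, and let $e_k$ be the factor's target. For $2\le j\le k$, let $T_j$ be the operation $e_j\leftarrow e_j+e_{j-1}p_j$. Define
$$W_2=T_2,\qquad W_j=T_jW_{j-1}T_j.$$
By induction, $W_j$ adds $p_1\cdots p_i$ to $e_i$ for every $2\le i\le j$, whatever the initial values. So the factor equals $W_kW_{k-1}$.

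We now have $O(N)$ flips with at most two controls each. Each becomes a local gate after conjugation by at most three swaps of wires. A swap is a product of $O(N)$ adjacent swaps, and an adjacent swap is a product of three local gates. ∎

A swap of two wires, conditional on the values of some others, is a product of three flips that use only those wires. We use this to decompose $B$ and $R$.

A rotation of $\mathbb Z/m$ is a product of two reflections. So $B$ is a product of $O(m)$ swaps conditional on $b$, and hence of $O(m)$ admissible flips.

For $b=0$, the map $R$ fixes $y=10^{m-1}$ and acts on the other words beginning with $1$ by
$$1\,0^a\,1\,w\ \longmapsto\ 1\,w\,1\,0^a.$$
Let $V_a$ reverse $w$ when $b=0$ and $y=10^a1w$. Let $V$ reverse $y_1\cdots y_{m-1}$ when $b=0$ and $y_0=1$. The $V_a$ have disjoint supports and are trivial for $a>m-4$. Therefore
$$R=R_1\tau,\qquad R_1=VV_0V_1\cdots V_{m-5},\qquad\tau=V_{m-4}.\tag{6}$$
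For $a\le m-5$ the word $w$ has length at least $3$, so each swap in $V_a$ leaves a wire unused. Each swap in $V$ does too. Hence $R_1$ is a product of $O(m^2)$ admissible flips.

Introduce the coordinates
$$u_0=b,\qquad u_i=y_i\ \ (1\le i\le m-3),\qquad u_{m-2}=y_{m-2}+y_{m-1},$$
$$u_{m-1}=y_0,\qquad u_m=y_{m-1}.$$
This change of coordinates consists of one admissible flip and a renaming of wires. In these coordinates:

* $\tau$ flips $u_m$ for exactly one value of $(u_0,\dots,u_{m-1})$;
* $X$ adds a constant to $u_0$, and an affine function of $u_0$ to each other coordinate.

**Proposition 9.** There is an absolute integer constant $C$ with the following property. Let $L\ge m^2$, $S=CLm^2$ and $M=(m+1)S$, and let $\ell$ be the bit length of $M$. Let $r$ be a prime with $2\ell+10<r<m$ and $r\nmid m$.

For every product $K$ of at most $L$ admissible flips on $u_0,\dots,u_m$, there is a feedback (2) whose first-return map is $RHR^{-1}$, where
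$$H=XK\tau.$$
This feedback is maximal if and only if $H$ is a single cycle. Its truth table is computable in time polynomial in $L$ and $2^r$.

*Proof.* Choose $\Pi$ so that $E^{-1}\Pi E=B^{-1}KR_1^{-1}$. There is no circularity, because $B$ and $X$ do not depend on $\Pi$.

The map $E$ consists of the flip $b\leftarrow b+y_0$ and a renaming of wires. So $\Pi$ is a product of $O(L)$ admissible flips. By Lemma 8 it is a product of $S$ local gates if $C$ is large enough, with identity gates as padding.

By Lemma 7 and (6), the first-return map is
$$RXKR_1^{-1}=R(XK\tau)R^{-1}.$$
The register is a permutation fixing $0$, and all its other cycles meet $\Sigma$. They therefore correspond bijectively to the cycles of $H$. All steps are effective within the stated time. ∎

## 5. Proof of Theorem 1

Take $L=n^2$, so that $M\le Cn^5$ whenever $m<n$. Let $r$ be the least prime that exceeds $2\lceil\log_2(Cn^5+1)\rceil+10$ and does not divide $n$.

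The product of the primes dividing $n$ is at most $n$, while the product of all primes up to $t$ is $e^{(1+o(1))t}$. Hence $r=O(\log n)$. For large $n$, Proposition 9 applies with $m=n-r$.

### Maximality

We use a standard fact.

**(★)** Let $A$ be a permutation of a finite set $U$, and let $\varphi:U\to\mathbb F_2$. The map $(p,e)\mapsto(Ap,e+\varphi(p))$ is a single cycle if and only if $A$ is a single cycle and $\sum_p\varphi(p)=1$.

Indeed, if $A$ is a single cycle, one trip around it adds $\sum_p\varphi(p)$ to $e$.

Call a map *triangular* if it has the form $u_i\mapsto u_i+\psi_i(u_0,\dots,u_{i-1})$ for $0\le i\le m$. Its *$i$-th sign* is the sum of the $2^i$ values of $\psi_i$ in $\mathbb F_2$. Signs add under composition. By (★), a triangular map with all signs $1$ is a single cycle, and so is its action on each initial segment of the coordinates.

Let $I$ add $1$ modulo $2^m$ to the integer $\sum_{i<m}u_i2^i$, leaving $u_m$ alone. It is a product of $m$ flips, all admissible because $u_m$ is unused.

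Let $X_0$ act as $X$ on $u_0,u_1,u_{m-1}$ and fix the other coordinates. It is a product of at most five admissible flips. Take
$$K=X_0^{-1}I,\qquad\text{so that}\qquad H=(XX_0^{-1})\,I\,\tau.$$

All three factors of $H$ are triangular.

* $XX_0^{-1}$ fixes $u_0,u_1,u_{m-1}$ and adds a function of $u_0$ alone to each other coordinate. All its signs are $0$.
* $I$ has sign $1$ exactly at the indices $i<m$.
* $\tau$ has sign $1$ exactly at $i=m$.

So $H$ is a single cycle, and the register is maximal. It is $r$-local, which proves part 1.

### Linear complexity

The map $H$ always flips $u_0=b$. It flips $u_{m-1}=y_0$ exactly when $u_0=\dots=u_{m-2}=1$, which happens once in every $2^{m-1}$ iterations. Thus some $2^{m-1}$ consecutive points of its orbit have $y_0=0$.

The points of this orbit are the successive pairs $(y',b')$ of Lemma 7. Along this stretch, the return times therefore alternate between $Mr+d_0$ and $Mr+d_1$. By (1), the control state equals $0v_0$ at times
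$$t_0+iP\qquad(0\le i<2^{m-2}),\qquad\text{where }P=2^r-1.$$

Let $s$ be the output, and put $k_t=s_t+s_{t+m}$ as before. The periodic sequence $k'_i=k_{t_0+iP}$ begins with $2^{m-2}$ zeros. Since $\gcd(r,n)=1$, we have $\gcd(P,2^n-1)=1$. So $k'$ samples every position in a period of $k$, and is not identically zero. Its linear complexity therefore exceeds $2^{m-2}$.

If $s$ has linear complexity $D$, then $k'_i$ is a fixed linear function of $A^{Pi}w$, for a $D\times D$ companion matrix $A$ and a vector $w$. By the Cayley–Hamilton theorem for $A^P$, the sequence $k'$ has linear complexity at most $D$. Hence $D>2^{m-2}=2^{n-r-2}$, proving part 3.

### Circuit size

We show that $f$ can be evaluated from its $2r+1$ relevant inputs in time $(\log n)^{O(1)}$, using $O(\log n)$ bits of precomputed constants. These are
$$m,\quad r,\quad M,\quad\ell,\quad r^{-1}\bmod m,\quad a_0\bmod m,\quad a_1\bmod m,$$
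and the five bits specifying $X_0$. The remaining entries of $\mu_0,\mu_1$ are not needed. The standard simulation of algorithms by circuits then gives part 2.

Within this time we can compute $\lambda$, test whether it is zero or lies in $J$, and recover $i$ if $\lambda=v_i$. The constants $\kappa_i,\kappa_{i+1}$ in (5) are sums of fewer than $r$ explicit bits, by (4). It remains to find $\varphi_i$. For this we need gate number $\lfloor i/N\rfloor$ of the program for $\Pi$.

The flips making up $\Pi$ are listed by a bounded number of nested loops. The loops run over the reflections in $B$, the flips in $K$, the reversals in (6), the swaps within a reflection or reversal, and the three flips within a swap. The changes of coordinates add a bounded number of flips.

Each flip is expanded as in Lemma 8, again by a bounded number of nested loops. These run over the negations, the four factors, the sequences
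$$W_j=T_jT_{j-1}\cdots T_2\cdots T_{j-1}T_j,$$
and the adjacent swaps.

Pad the bodies of each loop to equal length with identity gates. There are still $O(m^2)$ flips, each expanded into $O(m^2)$ gates, so the program fits when $C$ is large enough. The loop indices are now obtained from the gate number by a bounded number of comparisons and integer divisions.

In the numbering of the $y$'s or of the $u$'s, the control set of each flip is a union of $O(1)$ intervals, with a constant required value on each. Its $j$-th control, its two halves and an unused wire are therefore found with $O(1)$ arithmetic operations. Finally, $E$ places $y_j$ at position $jr^{-1}\bmod m$ on the circle, and the remaining wire at position $m$.

So the required gate is found with $O(1)$ arithmetic operations on integers of $O(\log n)$ bits. This proves part 2. Since $2^r=n^{O(1)}$, the constants, the circuit and the truth table are computable in time $n^{O(1)}$. ∎

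## 6. Proofs of Theorem 2 and Proposition 3

### Proof of Theorem 2

Both problems are in PSPACE, by running the register with a counter. If $f=x_0+g(x_1,\dots,x_{n-1})$ and $f(0)=0$, then $f$ is maximal exactly when $f+\prod_{i\ge1}(x_i+1)$ has period $2^n$. So it suffices to prove hardness of the first problem.

We combine Proposition 9 with Barrington's commutator construction [2], applied at exponential length as in Cai and Furst [4].

**A word of permutations.** Take a quantified Boolean formula
$$\Psi=\exists\xi_1\forall\xi_2\cdots\exists\xi_{q-1}\forall\xi_q\ \Phi(\xi).$$
For binary words $p$ of length $q$, put $\mathrm{val}(p)=\Phi(p)$. For shorter words, put $\mathrm{val}(p)=\neg(\mathrm{val}(p0)\wedge\mathrm{val}(p1))$. The value of the empty word is the truth value of $\Psi$.

Let $S_5$ act on five of the eight points of $\mathbb F_2^3$. In words of permutations, apply the letters from left to right. Every 5-cycle is a commutator of two 5-cycles [2]. So for each 5-cycle $\alpha$ we can fix 5-cycles $\alpha_0,\alpha_1$ with $\alpha_0\alpha_1\alpha_0^{-1}\alpha_1^{-1}=\alpha^{-1}$.

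Define a word $W(p,\alpha)$ of length $8^{q-|p|}$. For $|p|=q$ it is the letter $\alpha^{\Phi(p)}$. Otherwise it is
$$W(p0,\alpha_0)\,W(p1,\alpha_1)\,W(p0,\alpha_0^{-1})\,W(p1,\alpha_1^{-1})\,\alpha,$$
padded at the end with identity letters. By induction its product is $\alpha^{\mathrm{val}(p)}$.

Fix a 5-cycle $\alpha$ and an 8-cycle $\omega$ such that $\alpha\omega$ has a fixed point. Append $\omega$ to $W(\emptyset,\alpha)$, and pad to length $2^{3q+1}$. Call the letters $\pi_a$, for $0\le a<2^{3q+1}$. Their product is an 8-cycle exactly when $\Psi$ is false. Hence the map
$$H_1(a,w)=(a+1\bmod 2^{3q+1},\ \pi_a(w)),\qquad w\in\mathbb F_2^3,$$
on $j=3q+4$ bits is a single cycle exactly when $\Psi$ is false.

The letter $\pi_a$ is determined by two things: the final state of a fixed finite automaton reading the octal digits of $a$, and the value of $\Phi$ at the parities of the last $q$ digits. Composing the automaton's transitions in a balanced tree, and balancing $\Phi$, gives formulas of depth $O(\log|\Psi|)$ for the predicates "$\pi_a=\pi$".

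**A circuit for $H_1$.** The theorem of Ben-Or and Cleve [3], over $\mathbb F_2$, says the following. Let $F$ be a formula of depth $d$, and let $e_1,e_2,e_3$ be wires not occurring in it. Then $e_1\leftarrow e_1+Fe_2$ is a product of $2^{O(d)}$ flips with at most two controls, on these three wires and the variables of $F$. Applying this operation twice, and negating $e_2$ after each application, gives $e_1\leftarrow e_1+F$.

Every permutation of $\mathbb F_2^3$ is a product of flips, because the transpositions along the edges of a cube generate the symmetric group. Make the flips for each $\pi$ conditional on "$\pi_a=\pi$", and then increment $a$. With two spare wires of arbitrary content, this expresses $H_1$ as a product of $|\Psi|^{O(1)}$ admissible flips.

**The register.** Choose $m=|\Psi|^{O(1)}$ large, and let $H_1$ act on $u_0,\dots,u_{j-1}$. Put $L=m^2$, and choose a prime $r=O(\log m)$ as required in Proposition 9. Let $D$ be a product of the admissible flips
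$$u_i\leftarrow u_i+u_0\cdots u_{i-1}\qquad(j\le i<m),$$
each used once. Take $K=X^{-1}H_1D$, which has at most $m^2$ admissible flips.

Then $H=H_1D\tau$ acts as $H_1$ on the first $j$ coordinates. It adds to each later coordinate a function of odd weight of the preceding ones. By (★), $H$ is a single cycle exactly when $H_1$ is.

Proposition 9 thus gives, in polynomial time, an $O(\log n)$-local register that is maximal exactly when $\Psi$ is false. PSPACE is closed under complement, so this proves hardness. ∎

### Proof of Proposition 3

Suppose that every $n\ge n_1$ has an $r$-local maximal feedback, given by a function $G_n$ of $2r$ bits. Define
$$n_{i+1}=n_i+\prod_{j\le i}(2^{n_j}-1).$$
There are finitely many functions of $2r$ bits, so $G_{n_i}=G_{n_k}=G$ for some $i<k$.

The output of the $n_i$-stage register has period $2^{n_i}-1$ and satisfies
$$s_{t+n}=s_t+G(s_{t+1},\dots,s_{t+r};\ s_{t+n-r},\dots,s_{t+n-1})$$
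with $n=n_i$. Since $n_k\equiv n_i\pmod{2^{n_i}-1}$, it satisfies the same relation with $n=n_k$. This gives the $n_k$-stage register a nonzero cycle shorter than $2^{n_k}-1$, a contradiction. ∎

## 7. Proof of Theorem 4

This section is independent of the preceding ones. Write $\bar a=a+1$.

### A reversible filter

For a two-sided binary sequence $a$, put
$$\eta_j(a)=a_{j+2}a_{j+3}\bar a_{j+4},\qquad e_j(a)=\bar a_{j-1}\eta_j(a),\qquad F(a)_j=a_j+e_j(a).$$
This is a conserved-landscape rule in the sense of Toffoli and Margolus [22], listed in [13] as $0{\star}{-}110$. Let $s=F(a)$. We need three identities:
$$a_j=s_j+e_j(s),\qquad\eta_j(a)=\eta_j(s),\qquad e_j(a)=\bar s_{j-1}\eta_j(a).\tag{7}$$

By inspection, $e_je_{j+d}=0$ for $1\le d\le4$. So if $e_j(a)=1$, none of the four positions that $e_j$ reads is changed, and $e_j(s)=1$. Conversely, suppose $e_j(s)=1$. At those four positions $i$ we have $e_i(s)=0$, hence $e_i(a)=0$, and so $e_j(a)=1$. This proves the first identity, which says that $F$ is an involution.

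No position in an occurrence of $110$ is changed by $F$. Since $F$ is an involution, the second identity follows. Finally, $\eta_j(a)=1$ forces $\eta_{j-1}(a)=0$, and hence $s_{j-1}=a_{j-1}$. This gives the third.

### The register

Suppose that
$$Z^n+\sum_{k\in T}Z^k+1\quad\text{is primitive, with }T\subseteq\{2,\dots,n-9\}.\tag{8}$$
Let $a$ satisfy the corresponding recurrence
$$a_{n+i}=a_i+t_i,\qquad t_i=\sum_{k\in T}a_{k+i}.$$
Put $s=F(a)$ and $x=(s_0,\dots,s_{n-1})$. Using (7), we express the following quantities successively as polynomials in $x$.

| Quantity | Expression | Degree at most |
|---|---|---|
| $a_j$, $1\le j\le n-5$ | $x_j+e_j(x)$ | 4 |
| $t_i$, $-1\le i\le4$ | $\sum_{k\in T}a_{k+i}$ | 4 |
| $a_{n+i}$, $1\le i\le4$ | $a_i+t_i$ | 4 |
| $a_{n-1}$ | $x_{n-1}+\bar x_{n-2}a_{n+1}a_{n+2}\bar a_{n+3}$ | 13 |
| $a_{-1}$ | $a_{n-1}+t_{-1}$ | 13 |
| $a_0$ | $x_0+\bar a_{-1}x_2x_3\bar x_4$ | 16 |
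| $a_n$ | $a_0+t_0$ | 16 |
| $s_n$ | $a_n+\bar x_{n-1}a_{n+2}a_{n+3}\bar a_{n+4}$ | 16 |

The identity $a_j=x_j+\bar x_{j-1}\eta_j(a)$ then gives $a_{n-2}$, $a_{n-3}$ and $a_{n-4}$, in that order. So the map $(a_0,\dots,a_{n-1})\mapsto x$ is injective, and hence bijective. It fixes $0$.

Let $f(x)$ be the polynomial for $s_n$. Since $F$ commutes with the shift, this bijection conjugates the maximal linear register to the register with feedback $f$. Thus $f$ is maximal and has degree at most 16.

On the affine subspace $x_2=0$, $x_{n-1}=1$, we have
$$f=x_0+\sum_{k\in T}\bigl(x_k+e_k(x)\bigr).$$
This restriction contains the monomial $x_{k+2}x_{k+3}x_{k+4}$ for $k=\max T$. Hence $\deg f\ge3$.

### Existence of the polynomial (8)

This is a standard character-sum argument. Put $Q=2^n$. For a monic $P\in\mathbb F_2[Z]$ with $P(0)=1$, let
$$[P]=\bigl(Z^{\deg P}P(1/Z)\bmod Z^9,\ \ P\bmod Z^2\bigr).$$
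This lies in the group $\mathcal G=(\mathbb F_2[Z]/Z^9)^\times\times(\mathbb F_2[Z]/Z^2)^\times$, of order $2^9$. Let $\mathrm{Nm}$ be the norm from $\mathbb F_Q[Z]$ to $\mathbb F_2[Z]$. We need a primitive $\alpha\in\mathbb F_Q$ with $[\mathrm{Nm}(Z+\alpha)]=1$.

For characters $\chi$ of $\mathbb F_Q^\times$ and $\psi$ of $\mathcal G$, the map
$$P\mapsto\chi(P(0))\,\psi([\mathrm{Nm}\,P])$$
is a Hayes character on the monic polynomials of $\mathbb F_Q[Z]$ prime to $Z$. That is, it is multiplicative and depends only on the residue modulo $Z^2$ and the eight coefficients after the leading one.

This character is nontrivial unless both $\chi$ and $\psi$ are trivial. If $\chi\ne1$, evaluate it at $Z^9+c$. If $\chi=1$, note that $P\mapsto[\mathrm{Nm}\,P]$ maps onto $\mathcal G$. Indeed, the two ends of $P$ can be chosen independently, and $\mathrm{Nm}(1+cZ^j)=1+\mathrm{Tr}(c)Z^j+\cdots$.

The $L$-function of a nontrivial character of this kind is a polynomial of degree at most $8+2-1=9$. By Weil's theorem its inverse roots have modulus at most $\sqrt Q$ (see [14, 15]). Its linear coefficient therefore satisfies
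$$\Bigl|\sum_{\alpha\ne0}\chi(\alpha)\,\psi([\mathrm{Nm}(Z+\alpha)])\Bigr|\le9\sqrt Q.$$

The indicator function of the primitive elements is a positive multiple of
$$\sum_{d\mid Q-1}\frac{\mu(d)}{\phi(d)}\sum_{\operatorname{ord}\chi=d}\chi.$$
Multiply this by $\sum_\psi\psi([\mathrm{Nm}(Z+\alpha)])$ and sum over $\alpha\ne0$. A suitable $\alpha$ exists provided that
$$Q-1>2^9\cdot9\,W\sqrt Q,$$
where $W$ is the number of squarefree divisors of $Q-1$. Since $Q-1$ is odd,
$$W\le Q^{1/5}\prod_{\substack{3\le p\le31\\ p\text{ prime}}}2p^{-1/5}<6.5\,Q^{1/5}.$$
It suffices that $Q-1>29952\,Q^{7/10}$. This holds for $n\ge50$, because then $Q^{3/10}\ge32768$. ∎

## References

1. A. Barenco et al., Elementary gates for quantum computation, *Phys. Rev. A* 52 (1995), 3457–3467.
2. D. A. Barrington, Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹, *J. Comput. System Sci.* 38 (1989), 150–164.
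3. M. Ben-Or and R. Cleve, Computing algebraic formulas using a constant number of registers, *SIAM J. Comput.* 21 (1992), 54–58.
4. J.-Y. Cai and M. Furst, PSPACE survives constant-width bottlenecks, *Int. J. Found. Comput. Sci.* 2 (1991), 67–76.
5. D. Chakraborty, D. Das, M. Koucký and N. Saurabh, Optimal quasi-Gray codes: the alphabet matters, arXiv:1712.01834.
6. A. H. Chan, R. A. Games and J. J. Rushanan, On quadratic m-sequences, *Fast Software Encryption 1993*, LNCS 809.
7. Z. Chang, M. F. Ezerman, S. Ling and H. Wang, On binary de Bruijn sequences from LFSRs with arbitrary characteristic polynomials, arXiv:1611.10088.
8. P. Dąbrowski, G. Łabuzek, T. Rachwalik and J. Szmidt, Searching for nonlinear feedback shift registers with parallel computing, IACR ePrint 2013/542.
9. E. Dubrova, A list of maximum period NLFSRs, IACR ePrint 2012/166.
10. E. Dubrova, A scalable method for constructing Galois NLFSRs with period $2^n-1$ using cross-join pairs, *IEEE Trans. Inform. Theory* 59 (2013), 703–709.
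11. H. Fredricksen, A survey of full length nonlinear shift register cycle algorithms, *SIAM Review* 24 (1982), 195–221.
12. S. W. Golomb, *Shift Register Sequences*, Aegean Park Press, 1982.
13. J. K. Haugland and T. Omland, New classes of reversible cellular automata, arXiv:2411.00721.
14. D. R. Hayes, The distribution of irreducibles in GF[q,x], *Trans. Amer. Math. Soc.* 117 (1965), 101–127.
15. C.-N. Hsu, The distribution of irreducible polynomials in $\mathbb F_q[t]$, *J. Number Theory* 61 (1996), 85–96.
16. M. I. Rozhkov, On some classes of nonlinear shift registers with the same cyclic structure, *Discrete Math. Appl.* 20 (2010), 127–155.
17. M. I. Rozhkov, Bijective mappings generated by filtering generator, *Prikl. Diskr. Mat.* 1(23) (2014), 27–39.
18. A. V. Sarantsev, Properties of substitutions generated by a class of filtering generators, *Mat. Vopr. Kriptogr.* 14:1 (2023), 99–114.
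19. J. Sawada, A. Williams and D. Wong, A surprisingly simple de Bruijn sequence construction, *Discrete Math.* 339 (2016), 127–131.
20. V. Shoup, Searching for primitive roots in finite fields, *Math. Comp.* 58 (1992), 369–380.
21. I. E. Shparlinski, On primitive polynomials, *Problemy Peredachi Informatsii* 23:3 (1987), 100–103.
22. T. Toffoli and N. Margolus, Invertible cellular automata: a review, *Physica D* 45 (1990), 229–253.
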